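\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{K^\circ}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}{\setminus}
\newcommand{\uf}{\underline{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Existence of interior eigenvectors]{Existence of Interior Eigenvectors in Nonlinear Perron-Frobenius Theory}
\author{Claude}
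\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an order-preserving homogeneous self-map of the interior of a closed cone $K \subset \R^n$. We attach an upper and a lower Collatz-Wielandt number to each face of $K$. We prove that $f$ has an eigenvector in the interior of $K$ if and only if, for each nontrivial face, either the upper number is less than the lower number, or the two are equal and both are attained. All of the inequalities are strict exactly when the set of interior eigenvectors is nonempty and bounded in Hilbert's projective metric. The second statement extends a theorem of Lins from the standard cone to all cones, and the first is new even for the standard cone. We also give an incidence condition on faces which is sufficient for an interior eigenvector to exist, and necessary when $f$ is real analytic. On the standard cone this condition depends only on the Collatz-Wielandt numbers, and it is the weakest sufficient condition that does.
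\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A nonnegative matrix has an entrywise positive eigenvector exactly when its basic classes and its final classes coincide \cite[Theorem 2.3.10]{BP}. This form of the Perron-Frobenius theorem needs no irreducibility assumption, and it applies whether or not the eigenvector is unique. Our aim is to give equally complete answers for nonlinear maps. Let $K \subset \R^n$ be a closed cone with nonempty interior $\Ko$, and write $x \le y$ when $y - x \in K$. A map $f: \Ko \to \Ko$ is \emph{order-preserving} if $x \le y$ implies $f(x) \le f(y)$, and it is \emph{homogeneous} if $f(tx) = tf(x)$ for $t > 0$. We want to know when the \emph{eigenspace}
$$E(f) := \{x \in \Ko : f(x) = \mu x \text{ for some } \mu > 0\}$$
of such a map is nonempty.

Most work on this problem concerns the standard cone $K = \R^n_{\ge 0}$. The sufficient conditions of Nussbaum \cite{Nussbaum89}, Gaubert and Gunawardena \cite{GG}, and Akian, Gaubert, and Hochart \cite{AGH} give more than existence, because they force $E(f)$ to be bounded in Hilbert's projective metric $d_H$. This stronger property was characterized in \cite[Theorem 5.1]{LLN}. We write $[n] = \{1, \ldots, n\}$ and $J^c = [n] \bs J$.

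\begin{theorem}[Lemmens-Lins-Nussbaum] \label{thm:LLN}
An order-preserving homogeneous map $f: \R^n_{>0} \to \R^n_{>0}$ has a nonempty and $d_H$-bounded eigenspace if and only if each nonempty $J \subsetneq [n]$ admits an $x \in \R^n_{>0}$ with
\begin{equation} \label{illum}
\max_{j \in J} \frac{f(x)_j}{x_j} < \min_{i \in J^c} \frac{f(x)_i}{x_i}.
\end{equation}
\end{theorem}

Such a map extends continuously to $[0,\infty)^n$ and to $(0,\infty]^n$ \cite[Theorem 5.1.5]{LN}. Let $f^J_0$ (respectively, $f^J_\infty$) be the map obtained by setting the entries outside $J$ equal to $0$ (respectively, $\infty$) in both the argument and the value of $f$. For any of these maps $g$, put $r(g) = \inf_x \max_i g(x)_i/x_i$ and $\lambda(g) = \sup_x \min_i g(x)_i/x_i$, where $x$ ranges over $\R^n_{>0}$. The result that we take as our starting point is \cite[Theorem 3.1]{Lins}.

\begin{theorem}[Lins] \label{thm:Lins}
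An order-preserving homogeneous map $f: \R^n_{>0} \to \R^n_{>0}$ has a nonempty and $d_H$-bounded eigenspace if and only if $r(f^J_0) < \lambda(f^{J^c}_\infty)$ for each nonempty $J \subsetneq [n]$.
\end{theorem}

These theorems have two limitations. First, they cannot tell an empty eigenspace from an unbounded one, as is pointed out in \cite{LW} and after \cite[Theorem 3.6]{Lins}. Extending a result of Hu and Qi \cite{HQ} on tensors, \cite[Theorem 4.4]{Lins} resolves this for maps that are both real analytic and multiplicatively convex (meaning that $\log \circ f \circ \exp$ is convex). Second, they are confined to the standard cone. The later paper \cite{LinsThompson} has a Collatz-Wielandt criterion for subhomogeneous maps on general cones, but no homogeneous map satisfies it. For the concave renormalization maps which arise in analysis on fractals, existence tests that compare the growth rates on a face and transverse to it go back to Sabot \cite{Sabot} and Metz \cite{Metz}.

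In Section \ref{sec:exist} we remove both limitations. Theorem \ref{thm:main} characterizes when $E(f)$ is nonempty, and also when it is nonempty and $d_H$-bounded, for every order-preserving homogeneous map on every finite dimensional cone. On the standard cone the answer is simple to state: \emph{$E(f)$ is nonempty if and only if the condition of Theorem \ref{thm:LLN} holds with $\le$ in place of $<$} (Corollary \ref{cor:standard}).

Section \ref{sec:basic} asks how much can be learned from the behavior of $f$ at the boundary alone. We introduce basic and final faces, and give an incidence condition on them that is sufficient for $E(f) \ne \varnothing$ in general and necessary when $f$ is real analytic (Theorem \ref{thm:balanced}). On the standard cone, it follows that the theorem on basic and final classes quoted above has an exact analog for all real analytic maps, with no convexity assumption (Theorem \ref{thm:classes}). We also determine exactly which values of the numbers $r(f^J_0)$ and $\lambda(f^J_\infty)$ force an eigenvector to exist (Theorem \ref{thm:sharp}).

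In Section \ref{sec:unique} we extend the uniqueness theorem for real analytic maps \cite[Theorem 5.1]{Lins} to all cones. Section \ref{sec:examples} has applications to Nussbaum's class $\mathcal{M}$, to topical functions, and to the positive definite cone, along with examples that show why our hypotheses take the form they do.

\section{Preliminaries} \label{sec:prelim}

Throughout the paper, $K \subset \R^n$ is a closed convex cone with $K \cap (-K) = \{0\}$ and $\Ko \ne \varnothing$, and \emph{$f: \Ko \to \Ko$ is order-preserving and homogeneous}. We write $x \ll y$ if $y - x \in \Ko$, and $[x,y] = \{z : x \le z \le y\}$. Order intervals are compact. We fix $e \in \Ko$, taking $e = (1,\ldots,1)$ on the standard cone, and use the norm $\|x\| = \inf\{t > 0 : -te \le x \le te\}$, which is order-preserving on $K$. Let
$$M(x/z) := \inf\{t \in \R : x \le tz\} \quad \text{and} \quad m(x/y) := \max\{t \ge 0 : ty \le x\},$$
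where $z \in \Ko$ in the first formula, and $x,y \in K$ with $y \ne 0$ in the second. \emph{Hilbert's projective metric} on $\Ko$ is $d_H(x,z) = \log (M(x/z) M(z/x))$. A subset of $\Ko$ is $d_H$-bounded if and only if its normalized elements $x/\|x\|$ lie in a compact subset of $\Ko$. The \emph{upper} and \emph{lower Collatz-Wielandt numbers} of $f$ are
$$r(f) := \inf_{x \in \Ko} M(f(x)/x) \quad \text{and} \quad \lambda(f) := \sup_{x \in \Ko} m(f(x)/x).$$

A \emph{face} of $K$ is a convex subcone $F$ such that $[0,y] \subseteq F$ for all $y \in F$. It is \emph{proper} if $F \ne K$, and \emph{nontrivial} if also $F \ne \{0\}$. The smallest face containing $y \in K$ is $\Phi(y) := \bigcup_{t > 0} [0,ty]$. We will use the following standard facts \cite[Section 18]{Rock}. Every face is closed and has the form $\Phi(y)$, and $y$ is in the relative interior of $\Phi(y)$. A face strictly contained in another has smaller dimension, so an increasing family of faces is eventually constant. Each proper face is annihilated by a linear functional that is positive on $\Ko$.

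The map $f$ is continuous, since the order intervals $[(1-\epsilon)x,(1+\epsilon)x]$ form a neighborhood base at $x \in \Ko$. It need not extend continuously to $K$, but the decreasing limit
$$\uf(y) := \lim_{\epsilon \to 0^+} f(y + \epsilon e)$$
defines an order-preserving homogeneous extension $\uf: K \to K$. A face $F$ is \emph{invariant} if $\uf(F) \subseteq F$, and a set $D \subseteq \Ko$ is \emph{invariant} if $f(D) \subseteq D$.

A \emph{sub-eigenvector with value $\alpha$} is a nonzero $y \in K$ with $\uf(y) \ge \alpha y$. Equivalently,
\begin{equation} \label{sub}
f(x) \ge \alpha \, m(x/y) \, y \quad \text{for all } x \in \Ko.
\end{equation}
It follows from \eqref{sub} that $\alpha \le r(f)$. Hence $0 < \lambda(f) \le r(f)$, and if $E(f)$ is nonempty, then the eigenvalue of each of its elements is $\lambda(f) = r(f)$. We will often scale $f$ so that $r(f) = 1$.

A \emph{super-eigenfunctional with value $\beta$} is a sublinear, order-preserving function $p: \R^n \to \R$ with $p(e) > 0$ such that
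$$p(f(x)) \le \beta p(x) \quad \text{for all } x \in \Ko.$$
Such a function is positive on $\Ko$ and is Lipschitz with constant $p(e)$. Its \emph{kernel} $\ker p := \{x \in K : p(x) = 0\}$ is a proper invariant face, and $p(x+h) = p(x)$ for all $h \in \ker p$. For example, $M(\cdot/z)$ is a super-eigenfunctional with value $\beta$ if $z \in \Ko$ and $f(z) \le \beta z$.

\emph{When the value of a sub-eigenvector or super-eigenfunctional is not mentioned, it is understood to be $r(f)$.} A \emph{Wolff pair} for $f$ consists of a sub-eigenvector $y$ and a super-eigenfunctional $p$ with $p(y) = 0$. The name refers to the Wolff type theorem of Lemmens, Lins, Nussbaum, and Wortel \cite{LLNW}, which is stated in terms of horofunctions (see also \cite{GV}). The lemmas in this section are variations on arguments in those papers and in \cite{LN,LLN,Lins}. We include proofs because we need them in this particular form.

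\begin{lemma} \label{lem:limits}
Let $f_i: \Ko \to \Ko$ be order-preserving homogeneous maps converging pointwise to $f$, and let $\mu_i \to \mu$. If $y_i$ is a sub-eigenvector of $f_i$ with value $\mu_i$ and $y_i \to y \ne 0$, then $y$ is a sub-eigenvector of $f$ with value $\mu$. If $p_i$ is a super-eigenfunctional of $f_i$ with value $\mu_i$ and $p_i(e) = 1$, then a subsequence converges uniformly on compact sets to a super-eigenfunctional of $f$ with value $\mu$.
\end{lemma}

\begin{proof}
Given $\epsilon > 0$, we have $y_i \le y + \epsilon e$ for large $i$, so $f_i(y + \epsilon e) \ge \mu_i y_i$. Let $i \to \infty$ and then $\epsilon \to 0$. The second claim follows from the Arzel\`a-Ascoli theorem, as the $p_i$ are $1$-Lipschitz.
\end{proof}

\begin{lemma} \label{lem:resolvent}
Suppose $r(f) = 1$ and $0 < s < 1$. For each $x \in \Ko$ the equation $w = (1-s)x + sf(w)$ has a unique solution $w = R_s(x)$ in $\Ko$. The map $R_s$ is order-preserving and homogeneous, and $\|R_s(e)\| \ge 1$.
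\end{lemma}

\begin{proof}
Choose $1 < \beta < 1/s$ and $z \in \Ko$ with $f(z) \le \beta z$, scaled so that $(1-s)x \le (1-s\beta)z$. Then $w \mapsto (1-s)x + sf(w)$ maps $[(1-s)x,z]$ into itself, so it has a fixed point by Brouwer's theorem. Let $w, w'$ be solutions for $x \le x'$. If $t = M(w/w') > 1$, then
$$w \le (1-s)x' + stf(w') = tw' - (t-1)(1-s)x' \ll tw',$$
which is impossible. So $w \le w'$. This gives uniqueness and monotonicity, and homogeneity follows from uniqueness. Finally, if $w = R_s(e) \ll e$, then $sf(w) = w - (1-s)e \ll sw$, contradicting $r(f) = 1$.
\end{proof}

\begin{lemma} \label{lem:wolff}
Suppose $r(f) = 1$. Let $x_i \in \Ko$ be unit vectors with $f(x_i) - x_i \to 0$ and $f(x_i) \le \mu_i x_i$, where $\mu_i \to 1$. If $x_i \to y$, then $y$ is a sub-eigenvector, and either $y \in E(f)$ or $y$ belongs to a Wolff pair. This applies in particular to every limit point of $R_s(e)/\|R_s(e)\|$ as $s \to 1$.
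\end{lemma}

\begin{proof}
For $\epsilon > 0$ and large $i$ we have $f(x_i) \le f(y + \epsilon e)$, so $y \le \uf(y)$. If $y \in \Ko$, then $f(y) = y$ by continuity. Otherwise $M(e/x_i) \to \infty$. The functions $p_i = M(\cdot/x_i)/M(e/x_i)$ are super-eigenfunctionals with values $\mu_i$, and $p_i(x_i) \to 0$. Lemma \ref{lem:limits} gives a super-eigenfunctional $p$ with $p(y) = 0$. For the last claim, note that $x = R_s(e)/\|R_s(e)\|$ satisfies $sf(x) = x - (1-s)e/\|R_s(e)\|$.
\end{proof}

\begin{proposition} \label{prop:wolff}
The map $f$ has a sub-eigenvector and a super-eigenfunctional. The eigenspace $E(f)$ is nonempty and $d_H$-bounded if and only if $f$ has no Wolff pair.
\end{proposition}

\begin{proof}
Assume $r(f) = 1$. By Lemma \ref{lem:wolff}, $f$ has either a Wolff pair or an eigenvector $u \in \Ko$. In the second case $u$ is a sub-eigenvector and $M(\cdot/u)$ is a super-eigenfunctional. If $E(f)$ is unbounded, we get a Wolff pair by applying Lemma \ref{lem:wolff} to unit eigenvectors that converge to the boundary.

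Conversely, let $(y,p)$ be a Wolff pair and let $u \in E(f)$. For $t > 0$, choose $c$ with $u + ty \le cu$. The set $\{x \in [u,cu] : x \ge ty, \ p(x) \le p(u)\}$ is compact, convex, and invariant, and it contains $u + ty$. So it contains a fixed point $u_t$. We have $M(u_t/u) \ge tM(y/u)$, and $M(u/u_t) \ge p(u)/p(u_t) \ge 1$. Thus $d_H(u_t,u) \to \infty$ as $t \to \infty$.
\end{proof}

We say that an orbit $x_k = f^k(x)$ is \emph{bounded above} if $x_k \le Ce$ for all $k$, and \emph{bounded below} if $x_k \ge \delta e$ for all $k$, where $C, \delta > 0$. If one orbit in $\Ko$ has one of these properties, then all orbits have it.

\begin{lemma} \label{lem:orbit}
If the orbits of $f$ are bounded above and below, then $E(f) \ne \varnothing$.
\end{lemma}

\begin{proof}
Let $c = C/\delta$ and $D_N = \bigcap_{k \ge N} [c^{-1}x_k, cx_k]$. These convex sets increase with $N$, contain $\delta e$, lie in $[c^{-1}\delta e, cCe]$, and satisfy $f(D_N) \subseteq D_{N+1}$. Apply Brouwer's theorem to the closure of their union.
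\end{proof}

\section{Existence of eigenvectors} \label{sec:exist}

\subsection{Collatz-Wielandt numbers of faces}

A general cone has no order-preserving projections onto its faces, so we need substitutes for the maps $f^J_0$ and $f^J_\infty$. Let $F$ be a face, $x \in \Ko$, and $\mu > 0$. We say that
\begin{itemize}
\item $f(x) \le \mu x$ \emph{near $F$} if there is an $\epsilon > 0$ such that $w \le \mu x$ for every $w \in [0,f(x)]$ with $\dist(w,F) \le \epsilon$;
\item $f(x) \ge \mu x$ \emph{modulo $F$} if $f(x) + h \ge \mu x$ for some $h \in F$.
\end{itemize}
The \emph{upper} and \emph{lower Collatz-Wielandt numbers of $F$} are
\begin{align*}
r_F(f) &:= \inf \{\mu > 0 : f(x) \le \mu x \text{ near } F \text{ for some } x \in \Ko\}, \\
\lambda_F(f) &:= \sup \{\mu > 0 : f(x) \ge \mu x \text{ modulo } F \text{ for some } x \in \Ko\}.
\end{align*}
We call either number \emph{attained} if it belongs to the set that defines it. Note that $r_F(f) \le r_K(f) = r(f)$ and $\lambda_F(f) \ge \lambda_{\{0\}}(f) = \lambda(f)$. Our main result is the following.

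\begin{theorem} \label{thm:main}
Let $K \subset \R^n$ be a closed cone with nonempty interior, and let $f: \Ko \to \Ko$ be order-preserving and homogeneous.
\begin{enumerate}[(a)]
\item \label{main:exist} $E(f)$ is nonempty if and only if, for every nontrivial face $F$, either $r_F(f) < \lambda_F(f)$, or $r_F(f) = \lambda_F(f)$ and both numbers are attained.
\item \label{main:bounded} $E(f)$ is nonempty and $d_H$-bounded if and only if $r_F(f) < \lambda_F(f)$ for every nontrivial face $F$.
\end{enumerate}
In both statements it is enough to check the faces that are invariant.
\end{theorem}

The proof of \ref{main:bounded} needs only the following lemma.

\begin{lemma} \label{lem:weak}
Let $F$ be a face.
\begin{enumerate}[(a)]
\item \label{weak:r} If $F$ contains a sub-eigenvector with value $\alpha$, then $r_F(f) \ge \alpha$.
\item \label{weak:l} If $F \subseteq \ker p$ for a super-eigenfunctional $p$ with value $\beta$, then $\lambda_F(f) \le \beta$.
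\item \label{weak:open} If $x \in \Ko$ and $w \le \nu x$ for all $w \in F \cap [0,f(x)]$, then $r_F(f) \le \nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y \in F$ be the sub-eigenvector and suppose $f(x) \le \mu x$ near $F$. By \eqref{sub}, $\alpha \, m(x/y) y \le \mu x$, so $\alpha \le \mu$.

(b) If $f(x) + h \ge \mu x$ with $h \in F$, then $\mu p(x) \le p(f(x)) \le \beta p(x)$.

(c) If $\mu > \nu$, then the open set $\{w : w \ll \mu x\}$ contains $F \cap [0,f(x)]$. By compactness it contains all points of $[0,f(x)]$ that are close enough to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:bounded}]
If $E(f)$ is empty or unbounded, there is a Wolff pair $(y,p)$. The face $F = \ker p$ is nontrivial and invariant, and $r_F(f) \ge r(f) \ge \lambda_F(f)$ by Lemma \ref{lem:weak}.

Conversely, suppose that $E(f)$ is nonempty and bounded, and let $F = \Phi(h)$ be a nontrivial face. For $t \ge 0$, the map
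\begin{equation} \label{ft}
f_t(x) := f(x) + t\|x\|h
\end{equation}
is order-preserving and homogeneous. Since $r(f) \le r(f_t) \le M(f_t(x)/x)$ for every $x \in \Ko$, we have $r(f_t) \to r(f)$ as $t \to 0$. If $f_t$ had a Wolff pair for arbitrarily small $t$, then normalizing these pairs and using Lemma \ref{lem:limits} would give a Wolff pair for $f$. So by Proposition \ref{prop:wolff} there are $t, \mu > 0$ and a unit vector $x \in \Ko$ with
$$f(x) + th = \mu x.$$
Thus $\lambda_F(f) \ge \mu$. The set $F \cap [0,f(x)]$ is bounded and $h$ is in the relative interior of $F$, so there is a $c > 0$ such that $cw \le th$ for all $w$ in this set. Then $(1+c)w \le \mu x$ for all such $w$, and $r_F(f) \le \mu/(1+c) < \lambda_F(f)$ by Lemma \ref{lem:weak}\ref{weak:open}.
\end{proof}

To prove \ref{main:exist} we will bound the orbits of $f$ from above and from below.

\begin{lemma} \label{lem:above}
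Suppose $r(f) = 1$, let $p$ be a super-eigenfunctional, and assume that $f(x) \le x$ near $\ker p$ for some $x \in \Ko$. Then the orbits of $f$ are bounded above.
\end{lemma}

\begin{proof}
By compactness, the points $w \in [0,f(x)]$ with $p(w) \le \eta$ are uniformly close to $\ker p$ when $\eta$ is small. So there is an $\eta > 0$ for which all of these points satisfy $w \le x$. It follows that the nonempty bounded set $\{z \in \Ko : z \le x, \ p(z) \le \eta\}$ is invariant.
\end{proof}

The lower bound is harder. Suppose that $f(z) \ge z - y$, where $y$ is a sub-eigenvector with value $1$. If $x \ge z$ and $x \ge Ty$, then $f(x) \ge z - y$ and $f(x) \ge Ty$. On the standard cone these two inequalities give $f(x) \ge z$ once $T$ is large, but on other cones they do not. We get around this by showing that the orbit of $z + Ty$ stays in a translate of one face, where the next lemma applies.

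\begin{lemma} \label{lem:face}
Let $w,y,z \in K$ and $C, t > 0$. For all sufficiently large $T$, every $v \in \Phi(w)$ that satisfies
$$v \ge w, \qquad z + v \ge Ty, \qquad \|v\| \le CT$$
also satisfies $v \ge ty$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $v_i$ for a sequence $T_i \to \infty$. We may assume that $v_i/T_i$ converges to some $c \in \Phi(w)$, and then $c \ge y$. The vectors $c - v_i/T_i$ lie in $\spn \Phi(w)$ and tend to zero. Since $w$ is in the relative interior of $\Phi(w)$, there are positive $\epsilon_i \to 0$ with $c - v_i/T_i \le \epsilon_i w$. Therefore
$$y \le c \le T_i^{-1} v_i + \epsilon_i w \le (T_i^{-1} + \epsilon_i) v_i.$$
So $v_i \ge ty$ for large $i$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:below}
Suppose $r(f) = 1$ and the orbits of $f$ are bounded above. If $f(z) \ge z - y$ for some $z \in \Ko$ and some sub-eigenvector $y$, then the orbits of $f$ are bounded below.
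\end{lemma}

\begin{proof}
For integers $k \ge 0$ and real $T \ge 1$, let $a_k(T) = f^k(z + Ty) - z$. This vector increases with $T$. By \eqref{sub}, and because $z + Ty \le T(z+y)$, there is a constant $C$ such that
\begin{equation} \label{ak}
z + a_k(T) \ge Ty \quad \text{and} \quad \|a_k(T)\| \le CT \quad \text{for all } k \text{ and } T.
\end{equation}
Since $f$ is order-preserving, we also have, for $t \ge 1$,
\begin{equation} \label{restart}
a_k(T) \ge ty \quad \Longrightarrow \quad a_{k+j}(T) \ge a_j(t) \text{ for all } j \ge 0.
\end{equation}

\emph{Step 1. For each $k$ and $t$, $a_k(T) \ge ty$ for all large $T$.} This is clear when $k = 0$. Assume it for $k$. Then for large $T$ we have $a_k(T) \ge 0$, and so
$$b(T) := a_{k+1}(T) + y \ge f(z) - z + y \ge 0.$$
The faces $\Phi(b(T))$ increase with $T$, so there is a $w = b(T_1)$ such that $b(T) \in \Phi(w)$ and $b(T) \ge w$ for all $T \ge T_1$. By \eqref{ak} and Lemma \ref{lem:face}, $b(T) \ge (t+1)y$ for all large $T$. This proves the claim for $k+1$.

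\emph{Step 2. The faces stabilize.} By Step 1, $\Phi(a_k(T))$ is defined for large $T$, and it is eventually equal to a face $G_k$. Note that $a_k(T) \in G_k$ whenever $a_k(T) \ge 0$, because $a_k$ is increasing. Given $t \ge 1$, Step 1 and \eqref{restart} show that $a_{k+1}(T) \ge a_k(t)$ for large $T$. Thus $G_k \subseteq G_{k+1}$, and there is a $d \ge 1$ with $G_k = G_d$ for all $k \ge d$.

\emph{Step 3. One orbit is bounded below.} Fix $t \ge 1$ so that $w = a_d(t)$ is in $K$ and $\Phi(w) = G_d$. Then fix $T \ge t$ for which the conclusion of Lemma \ref{lem:face} holds. We claim that $a_k(T) \ge ty$ for every multiple $k$ of $d$. This is true for $k = 0$. If it is true for $k$, then $v = a_{k+d}(T) \ge w$ by \eqref{restart}. So $v \in G_{k+d} = \Phi(w)$, and $v \ge ty$ by \eqref{ak} and Lemma \ref{lem:face}. This proves the claim. Consequently $f^{qd+j}(z + Ty) \ge f^j(z)$ for all $q \ge 0$ and $0 \le j < d$.
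\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:exist}]
Assume $r(f) = 1$. An eigenvector $u \in \Ko$ satisfies $f(u) \le u$ near $F$ and $f(u) \ge u$ modulo $F$ for every face $F$. So $r_F(f) \le 1 \le \lambda_F(f)$, and both numbers are attained if they are equal.

Conversely, suppose that the condition holds for all nontrivial invariant faces. By Proposition \ref{prop:wolff}, we may assume that there is a Wolff pair $(y,p)$. The vectors $y_k = \uf^k(y)$ form an increasing sequence of sub-eigenvectors in $\ker p$. Choose $k$ with $\Phi(y_k) = \Phi(y_{k+1})$. This face is invariant, so after replacing $y$ by $y_k$ we may assume that $\Phi(y)$ is invariant.

If $F$ is either of the nontrivial invariant faces $\Phi(y) \subseteq \ker p$, then $r_F(f) \ge 1 \ge \lambda_F(f)$ by Lemma \ref{lem:weak}. By hypothesis, both numbers equal $1$ and are attained. In particular, there are $x, z \in \Ko$ such that $f(x) \le x$ near $\ker p$ and $f(z) \ge z$ modulo $\Phi(y)$. After scaling $y$, the latter gives $f(z) \ge z - y$. Lemmas \ref{lem:above}, \ref{lem:below}, and \ref{lem:orbit} now show that $E(f) \ne \varnothing$.
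\end{proof}

\subsection{The standard cone}

The faces of $\R^n_{\ge 0}$ are the sets $F_J = \{x \ge 0 : x_i = 0 \text{ for } i \in J^c\}$ with $J \subseteq [n]$. It is immediate from the definitions that $f(x) \le \mu x$ near $F_J$ if and only if $f(x)_j \le \mu x_j$ for all $j \in J$, and that $f(x) \ge \mu x$ modulo $F_J$ if and only if $f(x)_i \ge \mu x_i$ for all $i \in J^c$. For nonempty $J \subsetneq [n]$, it follows that
\begin{equation} \label{identify}
\begin{aligned}
r_{F_J}(f) &= \inf_{x \in \R^n_{>0}} \max_{j \in J} \frac{f(x)_j}{x_j} = r(f^J_0), \\
\lambda_{F_J}(f) &= \sup_{x \in \R^n_{>0}} \min_{i \in J^c} \frac{f(x)_i}{x_i} = \lambda(f^{J^c}_\infty).
\end{aligned}
\end{equation}
To see the equalities on the right, multiply the entries of $x$ outside $J$ by $t$ and let $t \to 0$. The ratios indexed by $J$ decrease to those of $f^J_0$, and the ratios indexed by $J^c$ increase to those of $f^{J^c}_\infty$, as in \cite[Lemma 3.2]{Lins}. So Theorem \ref{thm:main}\ref{main:bounded} contains Theorem \ref{thm:Lins}, while part \ref{main:exist} gives the following.

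\begin{corollary} \label{cor:standard}
Let $f: \R^n_{>0} \to \R^n_{>0}$ be order-preserving and homogeneous. Then $f$ has an eigenvector in $\R^n_{>0}$ if and only if each nonempty $J \subsetneq [n]$ admits an $x \in \R^n_{>0}$ with
\begin{equation} \label{weakillum}
\max_{j \in J} \frac{f(x)_j}{x_j} \le \min_{i \in J^c} \frac{f(x)_i}{x_i}.
\end{equation}
\end{corollary}

\begin{proof}
An eigenvector satisfies \eqref{weakillum} for every $J$. Conversely, \eqref{weakillum} implies that $r_{F_J}(f) \le \lambda_{F_J}(f)$, and that both numbers are attained if they are equal.
\end{proof}

\begin{remark}
Corollary \ref{cor:standard} shows that existence can always be certified by inequalities at finitely many points, which need not be eigenvectors. A search is only needed for those $J$ with $r(f^J_0) = \lambda(f^{J^c}_\infty)$. We do not claim that this gives a decision procedure for arbitrary maps.
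\end{remark}

\section{Basic and final faces} \label{sec:basic}

\subsection{An incidence condition}

In this section we give a criterion that does not require us to decide whether an extremum is attained.

\begin{definition}
A face is \emph{basic} if it is minimal among the faces that contain a sub-eigenvector with value $r(f)$. A face is \emph{final} if it is maximal among the proper faces $G$ with $\lambda_G(f) \le r(f)$. A basic face $F$ and a final face $G$ are \emph{linked} if $F \not\subseteq G$. The map $f$ is \emph{balanced} if every basic face is linked to at least one final face and every final face is linked to at least one basic face.
\end{definition}

Faces of both kinds exist, by Proposition \ref{prop:wolff} and because $\lambda_{\{0\}}(f) \le r(f)$. Each basic face has the form $\Phi(y)$ for a sub-eigenvector $y$. The next theorem is modeled on \cite[Theorem 4.4]{Lins}, but it applies to all cones and makes no convexity assumption.

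\begin{theorem} \label{thm:balanced}
Let $f: \Ko \to \Ko$ be order-preserving and homogeneous.
\begin{enumerate}[(a)]
\item \label{bal:bounded} $E(f)$ is nonempty and $d_H$-bounded if and only if every basic face is linked to every final face.
\item \label{bal:suff} If $f$ is balanced, then $E(f)$ is nonempty.
\item \label{bal:nec} If $f$ is real analytic and $E(f)$ is nonempty, then $f$ is balanced.
\end{enumerate}
\end{theorem}

We begin with a dual description of the final faces.

\begin{lemma} \label{lem:dual}
A proper face $G$ satisfies $\lambda_G(f) \le r(f)$ if and only if $G \subseteq \ker p$ for some super-eigenfunctional $p$. Hence the final faces are the maximal kernels of super-eigenfunctionals.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{lem:weak}\ref{weak:l}. Suppose $\lambda_G(f) \le r(f)$. By Proposition \ref{prop:wolff} we may assume that $G = \Phi(h)$ with $h \ne 0$. Define $f_t$ by \eqref{ft} and let $\rho(t) = r(f_t)$. The function $\rho$ is nondecreasing, and we have seen that it is continuous at $0$. It is continuous on $(0,\infty)$ because $f_t \le (t/s)f_s$ for $0 < s < t$. It is unbounded because $h$ is a sub-eigenvector of $f_t$ with value $t\|h\|$. So there are $t_i > 0$ with $\rho(t_i) > r(f)$ and $\rho(t_i) \to r(f)$.

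An eigenvector of $f_{t_i}$ in $\Ko$ would give $\lambda_G(f) \ge \rho(t_i) > r(f)$. So $f_{t_i}$ has a Wolff pair $(y_i,p_i)$, and we may take $p_i(e) = 1$. Since $\ker p_i$ is invariant under $f_{t_i}$ and $\underline{f_{t_i}}(y_i) \ge t_i\|y_i\|h$, we have $G \subseteq \ker p_i$. Since $f \le f_{t_i}$, the function $p_i$ is a super-eigenfunctional of $f$ with value $\rho(t_i)$. Now apply Lemma \ref{lem:limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced} \ref{bal:bounded} and \ref{bal:suff}]
By Lemma \ref{lem:dual}, $f$ has a Wolff pair if and only if some basic face is contained in some final face. So \ref{bal:bounded} follows from Proposition \ref{prop:wolff}.

Suppose that $f$ is balanced and $r(f) = 1$. Let $w_s = R_s(e)$. For every super-eigenfunctional $p$ and every sub-eigenvector $y'$, the equation $w_s = (1-s)e + sf(w_s)$ gives
$$p(w_s) \le (1-s)p(e) + sp(w_s) \quad \text{and} \quad m(w_s/y') \ge (1-s)m(e/y') + s\,m(w_s/y').$$
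That is,
\begin{equation} \label{apriori}
p(w_s) \le p(e) \quad \text{and} \quad w_s \ge m(e/y')y'.
\end{equation}
Choose $s_i \to 1$ so that $w_{s_i}/\|w_{s_i}\|$ converges to some $y$. This is a sub-eigenvector by Lemma \ref{lem:wolff}, so $\Phi(y)$ contains a basic face. That face is linked to a final face $\ker p$, and therefore $p(y) > 0$. The first inequality in \eqref{apriori} now shows that $\|w_{s_i}\|$ is bounded. The second then shows that $\Phi(y)$ contains every sub-eigenvector, and hence every basic face. If $y$ belonged to a Wolff pair, then $\Phi(y)$ would lie in a final face, and that final face would be linked to no basic face. So $y \in E(f)$ by Lemma \ref{lem:wolff}.
\end{proof}

\subsection{Real analytic maps}

We will use a retraction onto the eigenspace. For retractions onto the fixed point sets of nonexpansive maps, see \cite{Bruck} and \cite[Section 3]{LinsThompson}.

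\begin{lemma} \label{lem:retract}
Suppose $r(f) = 1$ and $E(f) \ne \varnothing$. There is an order-preserving homogeneous map $R: \Ko \to E(f)$ that fixes each point of $E(f)$ and maps every relatively closed, convex, invariant set $D \subseteq \Ko$ into itself.
\end{lemma}

\begin{proof}
Fix $u \in E(f)$, and let $x \in D$. The set $D \cap [m(x/u)u, M(x/u)u]$ is compact, convex, and invariant, and it contains $x$. By Brouwer's theorem it contains $R_s(x)$ for every $s$. Taking $D = \Ko$, we see that $R_s(x)$ stays in a compact subset of $\Ko$. The maps $R_s$ are order-preserving and homogeneous, so they are equicontinuous, and they converge pointwise along some sequence $s_i \to 1$. The limit $R$ satisfies $R(x) = f(R(x))$, and it inherits the other properties from $R_s$.
\end{proof}

Analyticity enters only through the identity theorem. The idea of continuing an identity along an affine subspace comes from \cite[Section 5]{Lins} and \cite{LinsAnalytic}.

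\begin{lemma} \label{lem:affine}
Let $f$ be real analytic. If $D \subseteq \Ko$ is a nonempty convex invariant set with affine hull $A$, then $A \cap \Ko$ is invariant.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function that vanishes on $A$. Then $\ell \circ f$ is real analytic on the connected open subset $A \cap \Ko$ of $A$. It vanishes on $D$, which has nonempty interior in $A$, so it vanishes on $A \cap \Ko$.
\end{proof}

\begin{lemma} \label{lem:slices}
Let $f$ be real analytic with $r(f) = 1$, let $v \in E(f)$, and let $R$ be as in Lemma \ref{lem:retract}. Let $y$ be a sub-eigenvector, $\sigma = m(v/y)$, and $H = \Phi(v - \sigma y)$.
\begin{enumerate}[(a)]
\item \label{slice:inv} The face $H$ is proper, and for each $c > 0$ both $f$ and $R$ map $(cv + \spn H) \cap \Ko$ into itself.
\item \label{slice:m} If $0 \le t < \sigma$, then $v - ty \in \Ko$ and $m(R(v - ty)/y) \le \sigma - t$.
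\item \label{slice:p} If $p$ is a super-eigenfunctional, $h \in \ker p$, and $v - h \in \Ko$, then $p(R(v-h)) = p(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The face $H$ is proper because $\sigma$ is maximal. The convex set $[\sigma y, v] \cap \Ko$ is invariant. It is contained in $v - H$ and it contains $v - [0, \frac12(v - \sigma y)]$, so its affine hull is $v + \spn H$. Apply Lemmas \ref{lem:affine} and \ref{lem:retract}, and use homogeneity.

(b) With $c = 1 - t/\sigma$ we have $v - ty = cv + (1-c)(v - \sigma y) \in cv + H$. Let $\varphi$ be a linear functional that vanishes on $H$ and is positive on $\Ko$. Then $\varphi(y) = \varphi(v)/\sigma > 0$, and (a) gives $\varphi(R(v - ty)) = c\varphi(v) = (\sigma - t)\varphi(y)$.

(c) The set $D = \{x \ge v : p(x) \le p(v)\}$ is convex and invariant. It contains $v$ and $v + h$, so its affine hull $A$ contains $v - h$. Hence $R(v-h) \in A$. By the Hahn-Banach theorem there is a linear $\varphi \le p$ with $\varphi(v) = p(v)$. It is nonnegative on $K$, since $p \le 0$ on $-K$. So $\varphi$ is equal to $p(v)$ on $D$, and therefore on $A$. Thus $p(R(v-h)) \ge \varphi(R(v-h)) = p(v)$. The reverse inequality holds because $R(v-h) \le R(v) = v$.
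\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced} \ref{bal:nec}]
Assume $r(f) = 1$. Let $\Phi(y)$ be a basic face, where $y$ is a sub-eigenvector. Take $v \in E(f)$, and define $\sigma$ and $H$ as in Lemma \ref{lem:slices}. We claim that $\lambda_H(f) \le 1$. Suppose $f(x) \ge \mu x$ modulo $H$, and let
$$\tau = \inf\{t > 0 : x \le tv + h \text{ for some } h \in H\}.$$
Applying a functional that vanishes on $H$ and is positive on $\Ko$ shows that $\tau > 0$. If $t > \tau$, then $f(x) \le f(tv + h)$ for some $h \in H$, and $f(tv+h) \in tv + \spn H$ by Lemma \ref{lem:slices}\ref{slice:inv}. Hence $\mu x \le tv + h'$ for some $h' \in H$, which gives $\mu\tau \le t$. So $\mu \le 1$, as claimed. Thus $H$ lies in a final face $G$. If $y$ were in $G$, then the interior point $v = \sigma y + (v - \sigma y)$ would be too. So $\Phi(y)$ is linked to $G$.

Now let $G = \ker p$ be a final face. Let $Z$ be the set of all $z \in K$ with $p(z) > 0$ that are limits of decreasing sequences in $E(f)$. This set contains $E(f)$, and its elements are sub-eigenvectors by Lemma \ref{lem:limits}. Choose $z \in Z$ so that the dimension of $\Phi(z)$ is as small as possible. We will show that $\Phi(z) \cap G$ contains no sub-eigenvector. Any basic face inside $\Phi(z)$ is then linked to $G$, which completes the proof.

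Suppose that $y \in \Phi(z) \cap G$ is a sub-eigenvector, and let $v_i \in E(f)$ decrease to $z$. The numbers $\sigma_i = m(v_i/y)$ decrease to $\sigma = m(z/y) > 0$. Let $t_i = (1 - 1/i)\sigma$ and $v_i' = R(v_i - t_i y)$. Then $v_i'$ is a decreasing sequence in $E(f)$ with $v_i' \le v_i$, so it has a limit $z' \le z$. By Lemma \ref{lem:slices},
$$p(z') = \lim_{i \to \infty} p(v_i) = p(z) \quad \text{and} \quad m(z'/y) \le m(v_i'/y) \le \sigma_i - t_i \to 0.$$
So $z' \in Z$, and $\Phi(z')$ is a subset of $\Phi(z)$ that omits $y$. This contradicts the choice of $z$.
\end{proof}

\subsection{Basic and final sets for the standard cone}

Let $K = \R^n_{\ge 0}$. A \emph{basic set} is a minimal nonempty $J \subseteq [n]$ with $r(f^J_0) = r(f)$, and a \emph{final set} is a minimal nonempty $I \subseteq [n]$ with $\lambda(f^I_\infty) \le r(f)$. When $f$ is a nonnegative matrix, these are the usual basic and final classes.

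A continuous order-preserving homogeneous self-map $g$ of $\R^n_{\ge 0}$ has a nonzero eigenvector with eigenvalue $r(g)$ \cite[Corollary 5.4.2 and Theorem 5.6.1]{LN}. Applying this to $f^J_0$, we see that $F_J$ contains a sub-eigenvector of $f$ with value $r(f^J_0)$ whenever this number is positive. Together with Lemma \ref{lem:weak}\ref{weak:r} and \eqref{identify}, this shows that the basic faces are the $F_J$ with $J$ a basic set, and the final faces are the $F_{I^c}$ with $I$ a final set. Therefore \emph{$f$ is balanced if and only if every basic set meets a final set and every final set meets a basic set}. By comparison, the condition of Theorem \ref{thm:Lins} holds only when every basic set meets every final set.

\begin{theorem} \label{thm:classes}
Let $f: \R^n_{>0} \to \R^n_{>0}$ be order-preserving, homogeneous, and real analytic. Then $f$ has an eigenvector in $\R^n_{>0}$ if and only if its basic sets and its final sets coincide.
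\end{theorem}

\begin{proof}
If they coincide, then $f$ is balanced and Theorem \ref{thm:balanced}\ref{bal:suff} applies. Conversely, assume $r(f) = 1$ and let $u \in E(f)$. Adapting a term from \cite{LinsAnalytic}, call a nonempty $I \subseteq [n]$ \emph{locked} if $f(x)$ agrees with $u$ on $I$ whenever $x$ does. We will show that the basic sets and the final sets are both precisely the minimal locked sets.

If $I$ is locked, then the vector in $F_I$ that agrees with $u$ on $I$ is a sub-eigenvector, and $x \mapsto \max_{i \in I} x_i/u_i$ is a super-eigenfunctional. So $r(f^I_0) = 1$ and $\lambda(f^I_\infty) \le 1$. It remains to show that a set $J$ with either of these two properties contains a locked set.

If $r(f^J_0) = 1$, there is a sub-eigenvector $y \in F_J$. By Lemma \ref{lem:slices}\ref{slice:inv}, the subset
\begin{equation} \label{touch}
\{i \in [n] : u_i = m(u/y)y_i\}
\end{equation}
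of $J$ is locked. If $\lambda(f^J_\infty) \le 1$, then Lemma \ref{lem:dual} gives a super-eigenfunctional $p$ that vanishes on $F_{J^c}$. The convex set $W = \{w \ge 0 : p(u + w) \le p(u)\}$ contains $F_{J^c}$, contains no interior point of $\R^n_{\ge 0}$, and contains $[0,w]$ for each $w \in W$. So $\spn W = \spn F_{I^c}$ for a nonempty $I \subseteq J$. Since $u + W$ is invariant, $I$ is locked by Lemma \ref{lem:affine}.
\end{proof}

Our next result shows that no weaker condition on the numbers in Theorem \ref{thm:Lins} can guarantee an eigenvector.

\begin{theorem} \label{thm:sharp}
Let $f: \R^n_{>0} \to \R^n_{>0}$ be order-preserving and homogeneous. Then $f$ is balanced if and only if $E(g) \ne \varnothing$ for every order-preserving homogeneous $g: \R^n_{>0} \to \R^n_{>0}$ such that
\begin{equation} \label{same}
r(g^J_0) = r(f^J_0) \quad \text{and} \quad \lambda(g^J_\infty) = \lambda(f^J_\infty) \quad \text{for all nonempty } J \subsetneq [n].
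\end{equation}
\end{theorem}

\begin{proof}
Suppose that $f$ is balanced and $g$ satisfies \eqref{same}. We may assume that $g$ has a Wolff pair, with kernel $F_J$. Then
$$r(f) \ge r(f^J_0) = r(g) \ge \lambda(f^{J^c}_\infty) \ge \lambda(f) = r(f),$$
where the last equality holds because $E(f) \ne \varnothing$. So $r(g) = r(f)$, and $g$ has the same basic and final sets as $f$. Hence $g$ is balanced and $E(g) \ne \varnothing$.

Now suppose that $f$ is not balanced. If $E(f)$ is empty, take $g = f$. Otherwise we may assume $r(f) = \lambda(f) = 1$. Conjugating $f$ by the entrywise reciprocal map replaces the pair $r(f^J_0), \lambda(f^J_\infty)$ by $1/\lambda(f^J_\infty), 1/r(f^J_0)$, so it interchanges basic and final sets. We may therefore assume that some final set $I$ meets no basic set. In particular, all basic sets are proper subsets of $[n]$.

For each nonempty $J \subsetneq [n]$ with $r_J := r(f^J_0) > 0$, choose a sub-eigenvector $y^J \in F_J$ with value $r_J$. When $r_J = 1$, choose it to be supported on a basic set, so that it vanishes on $I$. Define
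$$g(x)_i := \max \Big\{ \big(f(x)_i^{-1} + \|x\|^{-1}\big)^{-1}, \ \max_J \, r_J \, m(x/y^J) \, y^J_i \Big\}.$$
This map is order-preserving and homogeneous, and $g \le f$ by \eqref{sub}. Each $y^J$ is a sub-eigenvector of $g$ with value $r_J$. So $r(g^J_0) = r(f^J_0)$ for all proper $J$, and $r(g) = 1$. When $x$ has an infinite entry the first term in the maximum is $f(x)_i$, so $g^J_\infty = f^J_\infty$ for all proper $J$. Thus \eqref{same} holds.

Suppose that $g(v) = v$ for some $v \in \R^n_{>0}$, and let $i \in I$. Each term $r_J \, m(v/y^J) \, y^J_i$ is less than $v_i$, because either $r_J < 1$ or $y^J_i = 0$. So $v_i = (f(v)_i^{-1} + \|v\|^{-1})^{-1} < f(v)_i$. This holds for all $i \in I$, which contradicts $\lambda(f^I_\infty) \le 1$. Hence $E(g) = \varnothing$.
\end{proof}

\section{Uniqueness of eigenvectors} \label{sec:unique}

On the standard cone, the first theorem of this section is due to Lins \cite[Theorems 3.1 and 5.1]{Lins}. An analog for Thompson's metric appears in \cite{LinsThompson}.

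\begin{theorem} \label{thm:unique}
Let $f: \Ko \to \Ko$ be order-preserving, homogeneous, and real analytic. Then $f$ has exactly one eigenvector in $\Ko$, up to scaling, if and only if $r_F(f) < \lambda_F(f)$ for every nontrivial invariant face $F$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}\ref{main:bounded}, it suffices to show that $E(f)$ is unbounded if it contains two vectors $u, v$ that are not proportional. Assume $r(f) = 1$, and let $\sigma = m(v/u)$ and $\tau = M(v/u)$, so that $\sigma < \tau$. For $0 \le t < \sigma$ let $v_t = R(v - tu) \in E(f)$. Lemma \ref{lem:slices}\ref{slice:m} gives $m(v_t/u) \le \sigma - t$.

Next apply Lemma \ref{lem:slices}\ref{slice:inv} to the eigenvector $u$ and the sub-eigenvector $v$. The corresponding face is $H = \Phi(\tau u - v)$. Since $v - tu \in (\tau - t)u + \spn H$, the same is true of $v_t$. Applying a functional that vanishes on $H$ and is positive on $\Ko$, we get $M(v_t/u) \ge \tau - t$. So $d_H(v_t,u) \ge \log \frac{\tau - t}{\sigma - t}$, which tends to infinity as $t \to \sigma$.
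\end{proof}

On the standard cone we can also describe the eigenspace when it is unbounded. It is known from \cite{LinsAnalytic} that it is then isometric to a normed space. The next result identifies coordinates for it, in the way that the critical classes of \cite{AG} do for convex maps.

\begin{theorem} \label{thm:param}
Let $f: \R^n_{>0} \to \R^n_{>0}$ be order-preserving, homogeneous, and real analytic, with $E(f) \ne \varnothing$. Then the final sets $C_1, \ldots, C_\ell$ are pairwise disjoint. For any choice of $i_k \in C_k$, the map $x \mapsto (x_{i_1}, \ldots, x_{i_\ell})$ is an order isomorphism from $E(f)$ onto $\R^\ell_{>0}$.
\end{theorem}

\begin{proof}
Assume $r(f) = 1$ and let $u \in E(f)$. By the proof of Theorem \ref{thm:classes}, the $C_k$ are the minimal locked sets for $u$. Let $C, C'$ be locked sets with $I = C \cap C' \ne \varnothing$. If $x \ge u$ on $C$ and $x \le u$ on $C'$, then the same inequalities hold for $f(x)$, so $f(x) = u$ on $I$. These $x$ form a set with nonempty interior in $\{x \in \R^n_{>0} : x = u \text{ on } I\}$, so $I$ is locked by the identity theorem. Hence distinct minimal locked sets are disjoint.

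If $v \in E(f)$, then the set where $u_i/v_i$ is smallest has the form \eqref{touch}, so it contains some $C_k$. Therefore $u \ge v$ as soon as $u_{i_k} \ge v_{i_k}$ for all $k$. As $u$ and $v$ were arbitrary, the map is an order embedding. Finally, for any $t \in \R^\ell_{>0}$ the set $\{x \in \R^n_{>0} : x = t_k u \text{ on } C_k \text{ for all } k\}$ is nonempty, relatively closed, convex, and invariant. It meets $E(f)$ by Lemma \ref{lem:retract}, so the map is onto.
\end{proof}

\section{Applications and examples} \label{sec:examples}

\subsection{Functions in the class $\mathcal{M}$}

Nussbaum's class $\mathcal{M}$ \cite{Nussbaum89} is generated under addition and composition by the self-maps of $\R^n_{>0}$ whose entries are positive linear combinations of weighted power means. For the subclass $\mathcal{M}_+$, where only nonnegative exponents occur, existence of positive eigenvectors is characterized in \cite[Theorem 7.1]{Lins}. That proof relies on multiplicative convexity, which fails for harmonic means. Every map in $\mathcal{M}$ is real analytic, so Theorems \ref{thm:classes} and \ref{thm:param} cover the whole class.

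\begin{corollary}
A map in $\mathcal{M}$ has an eigenvector in $\R^n_{>0}$ if and only if its basic sets and final sets coincide. In that case the eigenvector is unique up to scaling if and only if there is just one final set.
\end{corollary}

The first example shows that real analyticity cannot be weakened to smoothness, and that the attainment condition in Theorem \ref{thm:main} cannot be replaced by a condition on the numbers alone.

\begin{example}
Let $\phi: (0,\infty) \to (0,\infty)$ be bounded, concave, and nondecreasing, with $\phi(t)/t \to 1$ as $t \to 0$. The map $f(x) = (x_1, \, x_1\phi(x_2/x_1))$ is order-preserving and homogeneous. Whatever the choice of $\phi$, we have $r(f) = 1$ and
$$r(f^{\{1\}}_0) = \lambda(f^{\{1\}}_\infty) = \lambda(f^{\{2\}}_\infty) = 1, \qquad r(f^{\{2\}}_0) = 0.$$
The final set $\{2\}$ does not meet the only basic set $\{1\}$, so $f$ is not balanced. For $\phi(t) = t/(1+t)$ we get a map in $\mathcal{M}$ with no positive eigenvector. But if $\phi$ is a $C^\infty$ function that equals $t$ near $0$, then $\lambda_{F_{\{1\}}}(f) = \sup_t \phi(t)/t$ is attained, and $(1,t)$ is an eigenvector for all small $t$.
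\end{example}

\subsection{Topical functions}

A map $T: \R^n \to \R^n$ is \emph{topical} if it is order-preserving and commutes with the addition of multiples of $e = (1,\ldots,1)$. Shapley operators of zero-sum stochastic games with finitely many states are topical. Applying Corollary \ref{cor:standard} to $\exp \circ T \circ \log$ shows when the ergodic equation of such a game can be solved.

\begin{corollary}
Let $T: \R^n \to \R^n$ be topical. The equation $T(u) = u + \mu e$ has a solution $(u,\mu) \in \R^n \times \R$ if and only if each nonempty $J \subsetneq [n]$ admits an $x \in \R^n$ with
$$\max_{j \in J} \, (T(x)_j - x_j) \le \min_{i \in J^c} \, (T(x)_i - x_i).$$
\end{corollary}

\subsection{Positive definite matrices}

Let $K$ be the cone of real positive semidefinite 2-by-2 matrices. Its nontrivial faces are the rays through the matrices $vv^T$. Let $F$ be the ray through $Y = \diag(1,0)$, and let
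$$A = \begin{bmatrix} 1 & 1 \\ 0 & 1 \end{bmatrix} \quad \text{and} \quad B = \begin{bmatrix} b & a \\ 0 & c \end{bmatrix}, \qquad bc \ne 0.$$

\begin{example}
Write $X : Z = (X^{-1} + Z^{-1})^{-1}$ for the parallel sum of positive definite matrices, or of positive numbers. It is order-preserving in both arguments, also when extended to $K$, and $(X:Z)_{ii} \le X_{ii} : Z_{ii}$ \cite{AD}. Consider the real analytic map
$$f(X) = AXA^T + \big(X : BXB^T\big).$$
Since $\uf(vv^T) \ge Avv^TA^T$, the only nontrivial face that can be invariant is $F$. Let $\alpha = 1 + (1 : b^2)$ and $\beta = 1 + (1 : c^2)$. Then $Y$ is a sub-eigenvector with value $\alpha$, and $X \mapsto X_{22}$ is a super-eigenfunctional with value $\beta$ and kernel $F$. So $r_F(f) \ge \alpha$ and $\lambda_F(f) \le \beta$.

For the reverse inequalities, let $X_t = \diag(1,t)$ and let $t \to 0$. We have $f(X_t)_{11} \le 1 + t + (1 : (b^2 + a^2t)) \to \alpha$, so $r_F(f) \le \alpha$ by Lemma \ref{lem:weak}\ref{weak:open}. Since $(Z^{-1})_{22} \ge 1/Z_{22}$ for positive definite $Z$, we also have
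$$\frac{f(X_t)_{22}}{t} \ge 1 + \frac{1}{t\,(X_t^{-1} + B^{-T}X_t^{-1}B^{-1})_{22}} \to \beta.$$
As $f(X) \ge \mu X$ modulo $F$ whenever $f(X)_{22} > \mu X_{22}$, this gives $\lambda_F(f) \ge \beta$.

By Theorems \ref{thm:main} and \ref{thm:unique}, $f$ has a unique positive definite eigenvector up to scaling when $|b| < |c|$, and it has none when $|b| > |c|$. Suppose that $|b| = |c|$ and there is such an eigenvector. Then $r(f) = \alpha = \beta$, so $F$ is both basic and final. It is the only final face, because final faces are invariant. Thus $f$ is not balanced, contrary to Theorem \ref{thm:balanced}\ref{bal:nec}. So $E(f) \ne \varnothing$ if and only if $|b| < |c|$.
\end{example}

The last example explains the form of the definitions in Section \ref{sec:exist}.

\begin{example}
It is tempting to test the inequality $w \le \mu x$ only for $w \in F \cap [0,f(x)]$ rather than near $F$, and to ask only that $f(x) - \mu x$ lie in the closure of $K - F$. On the standard cone this changes nothing. In general it would make Theorem \ref{thm:main}\ref{main:exist} false. For $f(X) = AXA^T$, the only nontrivial invariant face is again $F$. Every positive definite $X$ passes both relaxed tests with $\mu = 1$, since $tY \le f(X)$ if and only if $tY \le X$, and $f(X)_{22} = X_{22}$. Every other nontrivial face $G$ has $\lambda_G(f) = \infty$. Nevertheless $f$ has no positive definite eigenvector, because $f(X)_{22} = X_{22}$ while $f(X)_{12} = X_{12} + X_{22}$.
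\end{example}

\end{document}
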